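# A short proof of the Yang–Zhang–Xiong condition for sum-rate tightness in quadratic Gaussian multiterminal source coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the sufficient condition of Yang, Zhang and Xiong for tightness of the Berger–Tung sum-rate bound. We reveal two Gaussian observations of the sources in succession and follow one normalized error matrix, which decreases with each observation. The converse, including the degraded cases, then reduces to three lines of trace inequalities. It uses no two-terminal coding result, no reduction between coding problems and no optimization theory, and it extends to noise blocks of any size. The printed statement of the condition differs in three places from what its authors' Lagrangian gives. We prove the latter form, and show that each of the three discrepancies, read literally, makes the statement false.

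## I. Introduction

In the multiterminal (MT) source coding problem of Berger [2] and Tung [3], correlated sources are encoded separately and reconstructed together. For Gaussian sources under mean-squared error, a basic question is when the Berger–Tung (BT) scheme with Gaussian test channels has the least possible sum-rate.

Wagner, Tavildar and Viswanath [4] showed that it always does for two terminals. Wang, Chen and Wu [5] gave a sufficient condition for any number of terminals, using a remote source given which the MT sources are independent. Yang, Zhang and Xiong [1, Theorem 2] enlarged that condition by letting the sources stay dependent in pairs. Oohama [6] rederived the lower bound of [5], short proofs for two terminals follow from extremal entropy inequalities [7], [8], and vector sources are treated in [9]. We know of no proof of the pairwise condition other than the original one.

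This paper gives a direct proof. Its information-theoretic ingredients are known. Conditioning on a variable that decouples the sources comes from [4], [10]. The comparison of optimal and linear estimators, and the diagonal form of the conditional error matrix, come from [5]. Both of our observations occur, in other coordinates and in separate lemmas, in [1].

What is new is how these ingredients are combined. We replace each entropy bound by its tangent at the BT point, and normalize the error matrices so that the estimator comparison becomes plain monotonicity. Every inequality is then linear in the error matrices, and the hypotheses of the theorem say how to add them. The converse rests only on nonnegativity of relative entropy and optimality of the conditional mean.

Section II states the problem and reviews the earlier proof. Section III gives the lemma that drives the converse. Section IV proves the theorem, Section V extends it to larger blocks, and Section VI concludes. Appendices A and B prove the two lemmas. Appendix C concerns only the misprints and is not used in the proof.

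## II. The quadratic Gaussian MT problem and known results on sum-rate tightness

### A. The problem

Logarithms are natural. We write $\mathcal L=\{1,\dots,L\}$ and $\langle A,B\rangle=\operatorname{tr}(A^TB)$, and use repeatedly that $\langle A,B\rangle\le\langle A,B'\rangle$ when $A\succeq0$ and $B\preceq B'$.

Let $\mathbf Y$ be an $L\times n$ matrix with independent $\mathcal N(0,\Sigma)$ columns, where $\Sigma\succ0$. Encoder $\ell$ maps row $\ell$ to a message $W_\ell=\phi_\ell(\mathbf Y_\ell)$ in a finite set $\mathcal W_\ell$. The decoder estimates $\mathbf Y$ from $W=(W_1,\dots,W_L)$. The minimum sum-rate $R_{\rm sum}$ is the infimum of the asymptotic values of $\frac1n\sum_\ell\log|\mathcal W_\ell|$, over code sequences whose per-letter mean-squared error in each row $\ell$ has limit superior at most $D_\ell$.

For an $L\times n$ random matrix $\mathbf V$ and a random object $F$, put
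$$\operatorname{cov}(\mathbf V|F)=\tfrac1n\,\mathbb E\big[(\mathbf V-\mathbb E[\mathbf V|F])(\mathbf V-\mathbb E[\mathbf V|F])^T\big].$$
For every $M\succ0$,
$$\tfrac2n h(\mathbf V|F)\le\log|2\pi eM|+\langle M^{-1},\operatorname{cov}(\mathbf V|F)-M\rangle. \tag{1}$$
This is nonnegativity of relative entropy with respect to the Gaussian law having mean $\mathbb E[\mathbf V|F]$ and independent columns of covariance $M$.

A BT scheme is specified by the diagonal matrix $Q\succeq0$ of inverse test-channel noise variances. Encoder $\ell$ is *silent* if $Q_{\ell\ell}=0$.

**Lemma 1 ([2], [3]).** *Let $\tilde D=(\Sigma^{-1}+Q)^{-1}$. If $\tilde D_{\ell\ell}\le D_\ell$ for all $\ell$, then*
$$R_{\rm sum}\le R(Q):=\tfrac12\log\frac{|\Sigma|}{|\tilde D|}.$$

Such a $Q$ is called *feasible*. As in [1], $R^{BT}_{\rm sum}$ is the infimum of $R(Q)$ over feasible $Q$, without time-sharing. Excluding silent encoders would not change it, since $Q+\epsilon I$ is feasible whenever $Q$ is.

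### B. Existing results

The condition of Wang, Chen and Wu, which we quote only for comparison, is the following.

**Theorem 1 ([5]).** *Let a BT scheme have $\tilde D_{\ell\ell}=D_\ell$ for all $\ell$. Let $N$ be diagonal with $0\prec N\preceq\Sigma$, and put $\Gamma=(N^{-1}+Q)^{-1}$. Suppose that for some diagonal $\Pi\succeq0$, the matrix $\tilde D\Pi\tilde D-\tilde D+\Gamma$ is positive semidefinite and has the same diagonal as $\Gamma$. Then $R_{\rm sum}=R^{BT}_{\rm sum}$.*

Yang, Zhang and Xiong allow $2\times2$ blocks in $N$. Their argument has four stages.

- They solve a semidefinite program to bound the sum-rate of a two-terminal problem with a matrix distortion constraint.
- They compute the subdifferential of that piecewise bound.
- They reduce the $L$-terminal problem to two-terminal problems by source simulation and Slepian–Wolf coding.
- They apply subgradient Karush–Kuhn–Tucker conditions to the resulting nonsmooth program.

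None of these stages is needed below.

## III. The MT problem with a chain of Gaussian observations

Fix a BT scheme $Q$, an arbitrary code, and matrices
$$\tilde D=G_0\succeq G_1\succeq\dots\succeq G_m\succ0 .$$
For $1\le i\le m$, let
$$\mathbf X_i=A_i\mathbf Y+\mathbf Z_i,\qquad A_i=(G_i^{-1}-G_{i-1}^{-1})^{1/2},$$
where all entries of the $\mathbf Z_i$ are independent standard Gaussians, independent of $\mathbf Y$. Thus $G_i$ is the error covariance that the BT test channels would leave after the first $i$ observations.

For $0\le i\le m$, put $F_i=(W,\mathbf X_1,\dots,\mathbf X_i)$. We measure the code's excess entropy and excess error over the BT values by
$$\eta_i=\tfrac2n h(\mathbf Y|F_i)-\log|2\pi eG_i|,\qquad T_i=G_i^{-1}\big(\operatorname{cov}(\mathbf Y|F_i)-G_i\big)G_i^{-1}.$$

**Lemma 2.**

*(a) $\eta_i\le\langle G_i,T_i\rangle$.*

*(b) $\eta_{i-1}\le\eta_i+\langle G_{i-1}-G_i,\,T_{i-1}\rangle$.*

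*(c) $T_m\preceq\dots\preceq T_1\preceq T_0\preceq Q+Q\Sigma Q$.*

*(d) If $G_i$ is block-diagonal for a partition of $\mathcal L$, then so is $T_i$.*

*Proof:* See Appendix A. ∎

## IV. Main results

### A. Definitions and preliminaries

Partition $\mathcal L$ into $K$ pairs and $L-2K$ singletons; in [1] the partition is encoded by a permutation. Let $N$ be block-diagonal for this partition with $0\prec N\preceq\Sigma$, and put
$$\Gamma=(\tilde D^{-1}+N^{-1}-\Sigma^{-1})^{-1}=(N^{-1}+Q)^{-1}.$$
Then $\Gamma$ is block-diagonal and $0\prec\Gamma\preceq\tilde D$. We write $B_{[j]}$ for the principal submatrix of a matrix $B$ on the $j$th pair.

The condition of [1] involves one line segment for each pair. Let $N_{[j]}$ have diagonal $(\nu_1,\nu_2)$ and correlation coefficient $\rho$, and let $\Gamma_{[j]}$ have diagonal $(\gamma_1,\gamma_2)$. Set
$$v=\sqrt{\frac{\nu_1\nu_2}{\gamma_1\gamma_2}},\qquad \theta_j=\frac{\sqrt{v^2(1-\rho^2)^2+4\rho^2}-v(1-\rho^2)}{2\rho},$$
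with $\theta_j=0$ if $\rho=0$. The segment $\mathcal S_j$ consists of the symmetric matrices with diagonal $(\gamma_1,\gamma_2)$ and off-diagonal entry
$$\operatorname{sign}(\theta_j)\big(\alpha+(1-\alpha)(2|\theta_j|-1)\big)\sqrt{\gamma_1\gamma_2},\qquad 0\le\alpha\le1. \tag{2}$$
We take $\operatorname{sign}(0)=1$, which gives the largest segment.

**Lemma 3.** *The number $\theta_j$ is the correlation coefficient of $\Gamma_{[j]}$, and*
$$\mathcal S_j=\left\{\Gamma_{[j]}+\begin{pmatrix}0&t\\ t&0\end{pmatrix}:\ |t|\le(1-|\theta_j|)\sqrt{\gamma_1\gamma_2}\right\}.$$

*Proof:* See Appendix B. ∎

### B. The sufficient condition and its proof

**Theorem 2 (Yang, Zhang and Xiong).** *Let $Q$ be a feasible BT scheme, for instance an optimal one, and let $N$ and $\Gamma$ be as above. Suppose there are positive semidefinite $L\times L$ matrices $\Lambda,\Omega,\Pi$, with $\Pi$ diagonal, and positive semidefinite $2\times2$ matrices $\Theta_1,\dots,\Theta_K$, such that*

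- *(C1) $\tilde D\Pi\tilde D-\tilde D+\Gamma=\Lambda-\Omega$;*
- *(C2) $\Lambda_{[j]}+\Theta_j\in\mathcal S_j$ for every pair $j$;*
- *(C3) $\Lambda_{\ell\ell}=\Gamma_{\ell\ell}$ for every singleton $\ell$;*
- *(C4) $\Omega(\Sigma^{-1}-\tilde D^{-1})=0$;*
- *(C5) $\Theta_j(N_{[j]}^{-1}-\Gamma_{[j]}^{-1})=0$ for every pair $j$;*
- *(C6) $\Pi_{\ell\ell}(\tilde D_{\ell\ell}-D_\ell)=0$ for every $\ell\in\mathcal L$.*

*Then $R_{\rm sum}=R^{BT}_{\rm sum}=R(Q)$.*

*Proof:* Let $\Theta$ be block-diagonal, equal to $\Theta_j$ on the pairs and zero on the singletons. Conditions (C4) and (C5) give
$$(\Omega+\Theta)Q=0. \tag{3}$$
Write the block-diagonal part of $\Lambda+\Theta$ as $\Gamma+E$. By (C2) and (C3), $E$ has zero diagonal.

Let $\Delta\succ0$ be the diagonal part of $\Gamma$, with the two entries of each pair $j$ multiplied by $1-|\theta_j|$. Then
$$\Gamma-\Delta\succeq0,\qquad \Delta+E\succeq0. \tag{4}$$
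This is clear on singletons. On pair $j$, after rescaling so that $\gamma_1=\gamma_2=1$, Lemma 3 and (C2) show that the two matrices are
$$\begin{pmatrix}|\theta_j|&\theta_j\\ \theta_j&|\theta_j|\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1-|\theta_j|&t\\ t&1-|\theta_j|\end{pmatrix},\qquad |t|\le1-|\theta_j|.$$

Take any code and apply Lemma 2 with $(G_0,G_1,G_2)=(\tilde D,\Gamma,\Delta)$. By (d), $T_2$ is diagonal and $T_1$ is block-diagonal. Therefore
$$
\begin{aligned}
\eta_2&\le\langle\Delta,T_2\rangle=\langle\Delta+E,T_2\rangle\le\langle\Delta+E,T_1\rangle,\\[2pt]
\eta_1&\le\langle\Gamma+E,T_1\rangle=\langle\Lambda+\Theta,T_1\rangle\le\langle\Lambda+\Theta,T_0\rangle,\\[2pt]
\eta_0&\le\langle\tilde D-\Gamma+\Lambda+\Theta,T_0\rangle=\langle\tilde D\Pi\tilde D+\Omega+\Theta,T_0\rangle\le\langle\tilde D\Pi\tilde D,T_0\rangle.
\end{aligned}
$$
The first line starts from (a), and each later line starts from (b) and the line above it. The last equality is (C1). Each line ends by pairing (c) with a positive semidefinite matrix. In the third line this reads $\langle\Omega+\Theta,T_0\rangle\le\langle\Omega+\Theta,Q+Q\Sigma Q\rangle=0$, by (3).

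Now $\frac1nI(\mathbf Y;W)=R(Q)-\eta_0/2$ and $\tilde DT_0\tilde D=\operatorname{cov}(\mathbf Y|W)-\tilde D$. The code's distortions $d_\ell$ are at least the diagonal entries of $\operatorname{cov}(\mathbf Y|W)$. Using (C6), we obtain at every block length
$$\frac1n\sum_\ell\log|\mathcal W_\ell|\ \ge\ \frac1nI(\mathbf Y;W)\ \ge\ R(Q)-\frac12\sum_\ell\Pi_{\ell\ell}(d_\ell-D_\ell). \tag{5}$$
Passing to the limit gives $R_{\rm sum}\ge R(Q)\ge R^{BT}_{\rm sum}$. Lemma 1 gives $R_{\rm sum}\le R^{BT}_{\rm sum}$. ∎

**Remarks:**

- Silent encoders, slack distortion constraints and singular $\Sigma-N$ need no separate treatment. Theorem 1 is the case $K=0$, $\Omega=0$.
- The statement printed in the arXiv text of [1] differs from Theorem 2 in three places. In each we follow the Lagrangian in the proof given there.
  1. It does not mention $\Lambda\succeq0$, which that proof assumes explicitly.
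  2. It imposes (C6) only for $\ell\le K$, although the Lagrangian has $L$ distortion multipliers.
  3. It writes (C5) as $\Theta_j(N_{[j]}-\Gamma_{[j]})=0$, although the Lagrangian term is $\operatorname{tr}\big(\Theta_j(N_{[j]}^{-1}-\Gamma_{[j]}^{-1})\big)$. The two forms agree unless exactly one encoder of the pair is silent.

All three corrections are necessary.

**Proposition 1.** *Theorem 2 becomes false, even for optimal $Q$, if any one of the three printed readings is substituted into it.*

*Proof:* See Appendix C. ∎

## V. A sufficient condition with larger blocks

The authors of [1] ask about blocks of size three or more, for which their method would need new bounds under matrix distortion constraints. Here it suffices to lengthen the chain. (Nested auxiliary variables are used for multiple descriptions in [11].)

**Corollary 1.** *Let $Q$ be feasible, and let $\Omega\succeq0$ and a diagonal $\Pi\succeq0$ satisfy (C4) and (C6). Let $\tilde D=G_0\succeq\dots\succeq G_m\succ0$, where $G_i$ is block-diagonal for a partition $\mathcal P_i$. Put $E_0=\tilde D\Pi\tilde D-\tilde D+\Omega$, and let $E_i$ be the $\mathcal P_i$-block-diagonal part of $E_{i-1}$. If $E_m=0$ and $G_i+E_{i-1}\succeq0$ for $1\le i\le m$, then $R_{\rm sum}=R^{BT}_{\rm sum}$.*

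*Proof:* We show by downward induction that $\eta_i\le\langle G_i+E_i,T_i\rangle$. For $i=m$ this is Lemma 2(a). If it holds for $i\ge1$, then (d) and (c) give
$$\eta_i\le\langle G_i+E_{i-1},T_i\rangle\le\langle G_i+E_{i-1},T_{i-1}\rangle,$$
and (b) gives the claim for $i-1$. Hence $\eta_0\le\langle\tilde D\Pi\tilde D+\Omega,T_0\rangle$, and (5) follows as before. ∎

## VI. Conclusions

The condition of Yang, Zhang and Xiong follows from two uses of one elementary step: reveal a Gaussian observation, bound its entropy by a tangent, and use monotonicity of the normalized error. The first use separates the sources into pairs, and the second separates each pair. The subdifferential segment of the original proof becomes the positivity condition $\Delta+E\succeq0$ that the second use requires.

## Appendix A: Proof of Lemma 2

All entropies are finite, because $W$ takes finitely many values and the $\mathbf Z_i$ are nondegenerate. Part (a) is (1) with $M=G_i$.

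For (b) and (c), write $G,T,F$ for $G_{i-1},T_{i-1},F_{i-1}$, and write $G',A,\mathbf X,\mathbf Z$ for $G_i,A_i,\mathbf X_i,\mathbf Z_i$. Then
$$G'^{-1}=G^{-1}+A^2,\qquad\operatorname{cov}(\mathbf Y|F)=G+GTG,$$
and $\mathbf Z$ is independent of $(\mathbf Y,F)$.

*(b)* Put $M=I+AGA$. Then $|M|=|G|/|G'|$, and the matrix inversion lemma gives $GAM^{-1}AG=G-G'$. Since $\operatorname{cov}(\mathbf X|F)=M+AGTGA$, inequality (1) yields
$$\tfrac2nI(\mathbf Y;\mathbf X|F)=\tfrac2n\big(h(\mathbf X|F)-h(\mathbf Z)\big)\le\log\frac{|G|}{|G'|}+\langle G-G',T\rangle .$$
The left side equals $\eta_{i-1}-\eta_i+\log(|G|/|G'|)$.

*(c)* Let $\hat{\mathbf Y}=\mathbb E[\mathbf Y|F]$. The estimator $\hat{\mathbf Y}+G'A(\mathbf X-A\hat{\mathbf Y})$ has error $G'\big(G^{-1}(\mathbf Y-\hat{\mathbf Y})-A\mathbf Z\big)$. The conditional mean does at least as well, so
$$\operatorname{cov}(\mathbf Y|F_i)\preceq G'(G^{-1}+T+A^2)G'=G'+G'TG'.$$
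This says $T_i\preceq T_{i-1}$. Likewise $\operatorname{cov}(\mathbf Y|W)\preceq\Sigma$ gives $T_0\preceq\tilde D^{-1}\Sigma\tilde D^{-1}-\tilde D^{-1}=Q+Q\Sigma Q$.

*(d)* We have $\Sigma^{-1}+\sum_{r\le i}A_r^2=G_i^{-1}-Q$. So the density of $\mathbf Y$ given $F_i=(w,x_1,\dots,x_i)$ is proportional to
$$\exp\Big(-\tfrac12\langle G_i^{-1}-Q,\,yy^T\rangle+\sum_{r\le i}\langle A_rx_r,y\rangle\Big)\prod_\ell\mathbf 1\{\phi_\ell(y_\ell)=w_\ell\}.$$
Since $Q$ is diagonal, this factors over the blocks of $G_i$. Different blocks of rows are thus conditionally independent, so $\operatorname{cov}(\mathbf Y|F_i)$ and $T_i$ are block-diagonal. ∎

## Appendix B: Proof of Lemma 3

Let $\theta$ be the correlation coefficient of $\Gamma_{[j]}$. The matrices $\Gamma_{[j]}^{-1}$ and $N_{[j]}^{-1}$ have the same off-diagonal entry, so $v(1-\rho^2)\theta=\rho(1-\theta^2)$. The only root in $(-1,1)$ is $\theta_j$. The coefficient of $\sqrt{\gamma_1\gamma_2}$ in (2) equals $\theta_j+\operatorname{sign}(\theta_j)(2\alpha-1)(1-|\theta_j|)$, which gives the stated form of $\mathcal S_j$. ∎

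## Appendix C: Proof of Proposition 1

We construct one instance in which time-sharing beats $R^{BT}_{\rm sum}$, although each printed reading can be satisfied. The idea is to use silent sources to impose a constraint on a difference of two sources, a setting in which the BT sum-rate needs convexification (cf. [12]).

**The instance.** We choose $\epsilon>0$ small, then an integer $k$ large, then $\tau>0$ small. Put
$$a=\sqrt{1-9\epsilon},\quad b=\sqrt{1+\epsilon},\quad M=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\quad w_+=\binom a1,\quad w_-=\binom b{-1},\quad w_0=\binom1{1/2},$$
and $u_\pm=M^{-1}w_\pm$. Let $V=(V_1,V_2)^T\sim\mathcal N(0,M)$ and $V_3\sim\mathcal N(0,1)$ be independent. Append two groups of $k$ variables, equal to $u_+^TV$ and $u_-^TV$ respectively, plus independent $\mathcal N(0,k/2)$ noises. Let $\tilde D$ be the covariance of these $L=2k+3$ variables, and set
$$Q=\operatorname{diag}(\tau,\tau,0,\dots,0),\qquad\Sigma=(\tilde D^{-1}-Q)^{-1}.$$
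The targets are $D_\ell=2$ for $\ell\le3$ and $D_\ell=\tilde D_{\ell\ell}$ for $\ell>3$.

Let $J=I_3\oplus\mathbf 1_k\oplus\mathbf 1_k$, an $L\times5$ matrix. For $\Pi=\operatorname{diag}(p_0,0,0)\oplus\frac{p_+}kI_k\oplus\frac{p_-}kI_k$, multiplication gives
$$H:=\tilde D\Pi\tilde D-\tilde D=JH^\circ J^T-\tfrac k4\big(0_3\oplus(2-p_+)I_k\oplus(2-p_-)I_k\big).$$
Here the $5\times5$ matrix $H^\circ$ does not depend on $k$. Its leading $3\times3$ block is $B\oplus(-1)$, where
$$B=p_+w_+w_+^T+p_-w_-w_-^T+p_0w_0w_0^T-M.$$

**Step 1: $Q$ is the optimal BT scheme.** Take $(p_0,p_+,p_-)=(0,\frac1{10},\frac9{10})$. Then $H_{11}=H_{22}=0$, and $H_{\ell\ell}<0$ for $\ell\ge3$ when $k$ is large.

The scheme $Q+\operatorname{diag}x$ has distortion matrix $D(x)=(\tilde D^{-1}+\operatorname{diag}x)^{-1}$ and rate $R(Q)+r(x)/2$, where $r(x)=\log|I+\tilde D\operatorname{diag}x|$. Neither $D(x)$ nor $r(x)$ depends on $\tau$. The function $f(x)=r(x)+\langle\Pi,D(x)\rangle$ has gradient $(-H_{\ell\ell})_\ell$ at $0$.

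Suppose there are nonzero $x\to0$ with $r(x)\le0$, with $x_\ell\ge0$ for $\ell\ge3$, and with $D(x)_{\ell\ell}\le D_\ell$ for $\ell>3$. Let $y$ be a limit point of $x/\|x\|$. Along $y$, the derivatives of $r$ and of these $D(x)_{\ell\ell}$ are nonpositive, while that of $f$ is $-\sum_\ell H_{\ell\ell}y_\ell\ge0$. So all of them vanish. This forces $y_\ell=0$ for $\ell\ge3$ and $a^2y_1+y_2=b^2y_1+y_2=0$. Hence $y=0$, a contradiction.

Thus $Q$ is optimal within a radius that does not depend on $\tau$. Any $Q'$ with $R(Q')\le R(Q)$ satisfies
$$1+Q'_{\ell\ell}\Sigma_{\ell\ell}\le|I+\Sigma Q'|\le|I+\Sigma Q|\to1\qquad(\tau\to0),$$
so it lies within that radius for small $\tau$. Therefore $R^{BT}_{\rm sum}=R(Q)$.

**Step 2: time-sharing does better.** Keep the same $\Pi$ and vary only $(x_1,x_2)$. The distortions are constant on each group. Their two values $(d_+,d_-)$ are local coordinates, because $a^2\ne b^2$.

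In this plane $f$ is stationary at $0$, and its Hessian is the entrywise product $M\odot(M+2B)$. The diagonal entries are $1$, and the off-diagonal entry is $(a-9b)/10-1/4<-1$. So the Hessian is indefinite, and by stationarity it remains so in the coordinates $(d_+,d_-)$. In those coordinates $f-r$ is linear. Hence $r$ is strictly concave along a short segment centered at the target distortions.

Time-sharing equally between the two endpoints meets all constraints at a rate below $R(Q)$. So $R_{\rm sum}<R^{BT}_{\rm sum}$.

**Step 3: each printed reading can be satisfied.** Fix $g>0$, independent of $k$ and of small $\epsilon$, such that
$$2gI_3\preceq(M^{-1}+4u_+u_+^T+4u_-u_-^T)^{-1}\oplus1 .$$
The right side is the Schur complement of $\tilde D-(0_3\oplus\frac k4I_{2k})$ on the first three coordinates. So if $0\prec\Gamma^\circ\preceq2gI_3$, then $\Gamma=\Gamma^\circ\oplus\frac k4I_{2k}\preceq\tilde D$. Consequently $N=(\Gamma^{-1}-Q)^{-1}$ has the same blocks as $\Gamma$ and satisfies $0\prec N\preceq\Sigma$.

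*Reading 1.* Take $K=0$, $\Gamma^\circ=gI_3$, the matrix $\Pi$ of Step 1, $\Omega=-\operatorname{diag}(H_{11},\dots,H_{LL})$ and $\Lambda=H+\Gamma+\Omega$. Then (C1)–(C6) hold, and this reading asks nothing more of $\Lambda$.

*Reading 2.* Take $K=0$, $\Gamma^\circ=gI_3$ and $\delta=0$, and solve $B=0$ for $(p_0,p_+,p_-)$. At $\epsilon=0$ this linear system is nonsingular, with solution $(0,\frac34,\frac14)$. For small $\epsilon>0$, subtracting the diagonal equations gives $\frac34p_0=(9p_+-p_-)\epsilon>0$, so $\Pi\succeq0$. The printed (C6) is vacuous.

*Reading 3.* Take $p_0=0$, $p_++p_-=1$ and $ap_+-bp_-=\frac12$. Then (C6) holds, $p_+\to\frac34$ as $\epsilon\to0$, and $B=\operatorname{diag}(-\delta,0)$ with $\delta=(9p_+-p_-)\epsilon>0$. Use the single pair $\{1,3\}$. Let $\Gamma^\circ$ equal $gM$ on this pair and $g$ on index $2$, and put
$$\Theta_1=\delta\begin{pmatrix}1&-2\\-2&4\end{pmatrix}.$$
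The matrix $N_{[1]}-\Gamma_{[1]}=\Gamma_{[1]}Q_{[1]}N_{[1]}$ has range spanned by $w_0$, and $\Theta_1w_0=0$. So the printed (C5) holds.

To finish Readings 2 and 3, put $\Lambda=J\Lambda^\circ J^T$. Here $\Lambda^\circ$ has leading block $\Gamma^\circ-\operatorname{diag}(\delta,0,4\delta)$, trailing block $\frac k4I_2$, and the same off-diagonal blocks as $H^\circ$. The leading block is positive definite for small $\epsilon$, so $\Lambda\succeq0$ for large $k$.

Define $\Omega$ by (C1). With $H^\bullet$ the trailing $2\times2$ block of $H^\circ$,
$$\Omega=J\Big(\operatorname{diag}(0,0,1-4\delta)\oplus\big(\tfrac k4I_2-H^\bullet\big)\Big)J^T+\tfrac k4\big(0_3\oplus(1-p_+)I_k\oplus(1-p_-)I_k\big).$$
This is positive semidefinite for large $k$. Its first two columns vanish, which gives (C4), and (C3) holds by construction. In Reading 3, the matrix $\Lambda_{[1]}+\Theta_1-\Gamma_{[1]}$ has zero diagonal and off-diagonal entry $-2\delta$. So (C2) follows from Lemma 3 once $4\delta\le g$. ∎
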